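# First-order logic on networks of bounded expansion: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blin, Fomin, Fraigniaud, Gay, Golovach, Montealegre, Rapaport and Todinca proved that, on networks of bounded expansion, every local first-order formula can be evaluated in $O(\log n)$ rounds of broadcast CONGEST, and every first-order formula in $O(D+\log n)$ rounds. We give a short proof of both results that starts from the definition of bounded expansion and uses no outside theorem. Each node keeps a record containing $O(1)$ identifiers. Once per quantifier, it appends the records of $O(1)$ other nodes, chosen as potential witnesses. Finally, it evaluates the formula by brute force on its own record.

## 1. Introduction

**Model.** The network is a connected graph $G$ with $n\ge2$ nodes and diameter $D$. Nodes have distinct identifiers in $\{1,\dots,N\}$, where $N=\mathrm{poly}(n)$ is known to all. We identify each node with its identifier. Each node $v$ also knows its label set $\ell(v)\subseteq\Lambda$, where $\Lambda$ is a fixed finite set. In each synchronous round of *broadcast CONGEST*, every node sends one $O(\log n)$-bit message, the same to all its neighbours.

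**Logic.** First-order formulas are built with $\neg,\wedge,\exists$ from the atoms $x=y$, $\mathrm{adj}(x,y)$ and $\mathrm{lab}_\lambda(x)$ for $\lambda\in\Lambda$. The *rank* of a formula is its quantifier nesting depth. A formula $\varphi(x)$ is *local* if there is an $r\ge 1$ such that, over all labelled graphs, the truth of $\varphi(v)$ depends only on the $r$-ball of $v$. This ball is the labelled subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$ and taken up to isomorphism.

**Sparsity.** A graph $H$ is a *depth-$\delta$ minor* of $G$ if its vertices can be represented by disjoint connected subgraphs of $G$ of radius at most $\delta$, so that the subgraphs representing adjacent vertices are joined by an edge. A class $\mathcal G$ has *bounded expansion* if, for every $\delta$, there is an integer $\nabla_\delta$ such that $|E(H)|\le\nabla_\delta|V(H)|$ for all depth-$\delta$ minors $H$ of graphs in $\mathcal G$. This is the original definition. The colouring characterisation used in [2] describes the same classes [13].

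**Theorem** (Blin et al. [2, Theorems 4.1 and 5.1]). *Let $\mathcal G$ be a class of bounded expansion and let $\varphi(x)$ be a first-order formula. There is a deterministic broadcast CONGEST algorithm that, on every labelled network $G\in\mathcal G$, marks exactly the nodes $v$ with $G\models\varphi(v)$. It takes*

* **(a)** *$O(\log n)$ rounds if $\varphi$ is local;*
* **(b)** *$O(D+\log n)$ rounds in general.*

Part (b) covers sentences, by adding a dummy free variable.

### Previous work

Nešetřil and Ossona de Mendez [14] computed low-treedepth colourings in $O(\log n)$ rounds. They deduced (a) for the detection of a fixed connected subgraph, and asked whether (a) holds in general. Fomin et al. [6] treated networks of bounded treedepth.

Blin et al. [2] answered the question, and theirs is the only earlier proof of the theorem that I know. It is a distributed version of sequential quantifier elimination [4, 15]. It uses the colouring algorithm of [14] and the decomposition forests of [6]. It eliminates quantifiers on bounded-depth forests by a case analysis, and lifts this to bounded treedepth and then to "skeletons". After each quantifier it translates back to graphs. A special normal form preserves locality through these steps.

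### What is new

The contribution is the proof, which needs none of that machinery. It has three ingredients.

1. A peeling process (Section 3) shows where to look for a witness.
2. A greedy selection (Section 4), analysed by the pigeonhole principle, reduces the possible witnesses to a constant number.
3. Appending the records of these witnesses preserves a simple invariant: the nodes that store a given identifier form a connected subgraph of bounded diameter (Section 5).

The invariant provides both the sparsity and the communication routes for the next quantifier. Locality enters only through the fact that the records of adjacent nodes share an identifier. The further results of [2] on counting, optimisation, certification and lower bounds are not treated here.

Several ideas are borrowed. Lemma 1 is a known fact [13, 7], which we prove by sampling in the style of Clarkson and Shor [3]. The peeling is that of Barenboim and Elkin [1], applied to clusters. Our initial records are the adjacency labels of [9], and all our records are equality-based labels in the sense of [8, 5]. Reducing a quantifier to boundedly many candidate witnesses is an idea used sequentially by Kazana and Segoufin [10]. Lemma 3 is a relative of Monien's representative families [12], which were used in broadcast CONGEST in [11].

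## 2. Records and clusters

All constants, including those in $O(\cdot)$, depend only on $\mathcal G$, $\varphi$ and $\Lambda$, and are built into the algorithm. Thus a node can broadcast any $O(\log n)$ bits in $O(1)$ rounds.

A *name* is an element of $\{1,\dots,N\}$. A *record* is a nested list whose leaves are names or symbols from an alphabet of constant size. Its *length* is its number of leaves and brackets, so a record of constant length takes $O(\log n)$ bits. Records are ordered lexicographically.

Suppose that each node $v$ holds a record $R(v)$. If a name $a$ occurs in some record, its *cluster* is
$$C_a=\{v : a\text{ occurs in }R(v)\}.$$
The assignment $R$ is **compact** if there are constants $c$ and $\delta$ such that

* every record has length at most $c$, and
* every cluster induces a connected subgraph of diameter at most $\delta$.

Each node then lies in at most $c$ clusters, and knows which ones.

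**Flooding.** Let $R$ be compact and let $t$ be a constant. Suppose that the members of each cluster hold, for that cluster, some $O(\log n)$-bit items. Suppose also that these items are divided into $O(1)$ classes by a rule known to the members. Then in $O(1)$ rounds, in all clusters at once, every member can learn the $t$ smallest distinct items of each class, or all of them if there are fewer.

To do this, repeat the following $\delta$ times. For each of its clusters, every node broadcasts the name of the cluster and the $t$ smallest items of each class that it has seen for that cluster. An item among the $t$ smallest of its class is never dropped, so it reaches the whole cluster.

## 3. Anchors

Fix a compact assignment. In this section we consider only names that occur in it. Two names $a,b$ *touch* if $C_a$ and $C_b$ intersect or are joined by an edge. In particular, every name touches itself. The next lemma is our only use of bounded expansion.

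**Lemma 1.** *There is an integer constant $K$ such that every set $L$ of names contains at most $K|L|$ unordered pairs of distinct touching names.*

*Proof.* Fix a node $z_a\in C_a$ for each $a\in L$. Discard the pairs $\{a,b\}$ with $z_a\in C_b$ or $z_b\in C_a$. There are at most $c|L|$ of them.

For each remaining touching pair $\{a,b\}$, choose a path in $C_a$ starting at $z_a$ and a path in $C_b$ starting at $z_b$, each of length at most $\delta$, whose last nodes are equal or adjacent. Take their total length to be minimum, and call them the *$a$-half* and the *$b$-half* of the pair. The halves are disjoint. Indeed, a common node $u$ would differ from $z_b$, so we could stop the first path at $u$ and the second just before $u$.

Keep each name of $L$ independently with probability $1/2$. Say that $\{a,b\}$ *survives* if, among the names whose clusters meet its halves, exactly $a$ and $b$ are kept. There are at most $c(2\delta+2)$ such names, so the pair survives with probability at least $p=2^{-c(2\delta+2)}$.

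For each name $a$ in a surviving pair, let $B_a$ be the union of the $a$-halves of the surviving pairs containing $a$. It lies in $C_a$ and has radius at most $\delta$. Suppose that $u\in B_a\cap B_b$ with $a\ne b$. Then $u$ lies on the $a$-half of a surviving pair. Since $u\in C_b$ and $b$ is kept, that pair is $\{a,b\}$. By symmetry $u$ also lies on the $b$-half of $\{a,b\}$, a contradiction.

Hence the surviving pairs are the edges of a depth-$\delta$ minor of $G$, and there are at most $\nabla_\delta|L|$ of them. Taking expectations gives the lemma with $K=c+\nabla_\delta/p$. ∎

**Lemma 2 (anchors).** *In $O(\log n)$ rounds, the members of each cluster $C_a$ can learn a common set $P(a)$ of $O(1)$ names touching $a$, with the following property. Every nonempty set $X$ of pairwise touching names contains a name $a$, its* anchor, *such that $X\subseteq P(a)$.*

*Proof.* Let $d=4K+1$. Initially all names are *live*. We proceed in phases. In each phase, every live name $a$ that touches at most $d$ live names takes these names as $P(a)$, and dies at the end of the phase.

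By Lemma 1, a live name touches on average at most $2K$ other live names. So at least half of the live names die in each phase, and none is left after $\lceil\log_2N\rceil+1$ phases. Given $X$, let $a\in X$ be a name that dies earliest. All of $X$ is live during that phase, so $X\subseteq P(a)$.

A phase takes $O(1)$ rounds. First, every node broadcasts the live names in its record. The live names touching $a$ are exactly those just sent or heard by members of $C_a$. Each live cluster $C_a$ then floods the $d+1$ smallest of these names. Its members thereby learn whether $a$ dies and, if so, learn $P(a)$. ∎

## 4. Selecting witnesses

Let $P$ be a set of names. Two records are **$P$-equivalent** if some permutation of the names that fixes $P$ pointwise turns one into the other.

The *$P$-pattern* of a record is obtained by replacing its names outside $P$ by placeholders $\#1,\#2,\dots$, numbered in order of first occurrence. Two records are $P$-equivalent exactly when they have the same $P$-pattern. So if $|P|=O(1)$, the records of length at most $c$ fall into $O(1)$ classes.

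Let $F$ be a set of records of length at most $c$, let $P_0$ be a set of $O(1)$ names, and let $s$ be a constant.

> **Select$(F,P_0,s)$.** For $j=0,1,\dots,s$:
>
> * let $W_j$ consist of the smallest record in each $P_j$-equivalence class of $F$;
> * let $P_{j+1}$ be $P_j$ together with all names occurring in $W_j$.
>
> Return $W=W_0\cup\dots\cup W_s$.

By induction on $j$, all the sets $P_j$ and $W_j$ have size $O(1)$.

**Lemma 3.** *Let $Z$ be a set of at most $s$ names. Let $S\in F$ be a record such that every name of $Z$ occurring in $S$ belongs to $P_0$. Then $S$ is $Z$-equivalent to a record in $W$.*

*Proof.* One of the $s+1$ disjoint sets $P_{j+1}\setminus P_j$ misses $Z$. For this $j$, let $T\in W_j$ have the same $P_j$-pattern as $S$. The record $S$ contains no name of $Z\setminus P_j$, by assumption. Neither does $T$, because all its names lie in $P_{j+1}$. Hence $S$ and $T$ have the same $(P_j\cup Z)$-pattern, and in particular they are $Z$-equivalent. ∎

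## 5. Local formulas

### 5.1 Guarding the quantifiers

Write $x\sim y$ for "$x=y$ or $\mathrm{adj}(x,y)$". Call a formula *guarded* if each of its quantifiers has the form $\exists y\,(z\sim y\wedge\theta)$, where $z$ is a variable other than $y$.

Let $\varphi(x)$ be local with radius $r$, and assume that $x$ is never requantified. The $r$-ball of $v$ is its own $r$-ball, so $\varphi(v)$ holds in $G$ if and only if it holds in that ball. We may therefore replace every subformula $\exists y\,\theta$ by
$$\exists z_1\bigl(x\sim z_1\wedge\exists z_2\bigl(z_1\sim z_2\wedge\dots\wedge\exists y\,(z_{r-1}\sim y\wedge\theta)\cdots\bigr)\bigr),$$
with fresh variables $z_1,\dots,z_{r-1}$. So we may assume that $\varphi$ is guarded. Let $q$ be its rank.

### 5.2 The algorithm

We compute compact assignments $R_0,\dots,R_q$.

**Level 0.** Apply Lemma 2 to the assignment $v\mapsto(v)$, whose clusters are single nodes. Each node $v$ obtains a set $P(v)$ of $O(1)$ nodes equal or adjacent to $v$. For every edge $uv$, taking $X=\{u,v\}$ shows that $u\in P(v)$ or $v\in P(u)$. Put
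$$R_0(v)=\bigl(v,\ \ell(v),\ P(v)\bigr).$$
The new cluster of a name $a$ consists of $a$ and some of its neighbours, so $R_0$ is compact.

**From level $i$ to level $i+1$.** Let $c$, $\delta$ and the clusters $C_a$ refer to $R_i$.

> 1. Compute the sets $P(a)$ of Lemma 2 for $R_i$.
> 2. In each cluster $C_a$, compute $W(a)=\mathrm{Select}\bigl(\{R_i(u):u\in C_a\},\,P(a),\,qc\bigr)$.
> 3. Let $R_{i+1}(v)$ be the list consisting of $R_i(v)$, followed by the records in $W(a)$ for all names $a$ occurring in $R_i(v)$.

We call the members of this list its *entries*, and the first entry its *head*. Every entry is the level-$i$ record of some node.

Step 1 takes $O(\log n)$ rounds. Step 2 takes $O(1)$ rounds, because each iteration of Select is one flooding with $t=1$. Step 3 needs no communication.

**Lemma 4.** *The assignment $R_{i+1}$ is compact. Moreover, let $v_1,\dots,v_m$ be nodes, with $1\le m\le q$, and let $Z$ be the set of names occurring in $R_i(v_1),\dots,R_i(v_m)$. If $u$ is a node such that $R_i(u)$ contains a name of $Z$, then $R_i(u)$ is $Z$-equivalent to an entry of some $R_{i+1}(v_j)$.*

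*Proof.* The new records have constant length. The new cluster of a name $b$ is
$$C_b\ \cup\ \bigcup\{C_a : b\text{ occurs in }W(a)\}.$$
Each $C_a$ in this union meets $C_b$, since the records in $W(a)$ belong to members of $C_a$. So the new cluster induces a connected subgraph of diameter at most $3\delta$.

For the second claim, let $X$ be the nonempty set of names of $Z$ that occur in $R_i(u)$. Their clusters all contain $u$, so they pairwise touch. Let $a\in X$ be an anchor of $X$. Then $u\in C_a$, $X\subseteq P(a)$ and $|Z|\le qc$. By Lemma 3, $R_i(u)$ is $Z$-equivalent to a record in $W(a)$. Since $a\in Z$, the name $a$ occurs in some $R_i(v_j)$, so that record is an entry of $R_{i+1}(v_j)$. ∎

### 5.3 Evaluating a formula on records

Let $\psi(x_1,\dots,x_m)$ have rank at most $i$, and let $S_1,\dots,S_m$ be level-$i$ records. We define a truth value $\mathrm{ev}_i(\psi;S_1,\dots,S_m)$ recursively.

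* Negation and conjunction are evaluated as usual.
* At level $0$, write $S_j=(u_j,\ell_j,A_j)$. The atom $x_j=x_k$ is true if $u_j=u_k$. The atom $\mathrm{lab}_\lambda(x_j)$ is true if $\lambda\in\ell_j$. The atom $\mathrm{adj}(x_j,x_k)$ is true if $u_j\ne u_k$ and either $u_j\in A_k$ or $u_k\in A_j$.
* At higher levels, an atom is evaluated on the heads of the records.
* A quantifier ranges over the entries:
$$\mathrm{ev}_{i+1}(\exists y\,\theta;S_1,\dots,S_m)=\bigvee_{T\text{ an entry of some }S_j}\mathrm{ev}_i(\theta;\mathrm{head}\,S_1,\dots,\mathrm{head}\,S_m,T).$$

This procedure uses names only in equality tests. It is therefore **invariant**: its value does not change if, in all arguments at once, names are replaced injectively by names or by previously unused symbols.

For a tuple $\bar v=(v_1,\dots,v_m)$, write $R_i(\bar v)$ for $R_i(v_1),\dots,R_i(v_m)$.

**Lemma 5.** *Let $0\le i\le q$ and $1\le m\le q+1-i$. For every guarded formula $\psi(x_1,\dots,x_m)$ of rank at most $i$ and every $m$-tuple $\bar v$ of nodes,*
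$$G\models\psi(\bar v)\iff\mathrm{ev}_i(\psi;R_i(\bar v))\text{ is true}.$$

*Proof.* We use induction on $i$ and, for each $i$, on $\psi$. Atoms are evaluated correctly by the construction of $R_0$, and Boolean connectives are immediate. It remains to treat $\psi=\exists y\,\theta$ at level $i+1$, where $\theta$ includes the guard. Here $m\le q-i$, so the induction hypothesis applies to $\theta(x_1,\dots,x_m,y)$ at level $i$.

Suppose that the evaluation succeeds with an entry $T$. Then $T=R_i(w)$ for some node $w$, and $G\models\theta(\bar v,w)$ by induction.

Conversely, suppose that $G\models\theta(\bar v,u)$. By induction, $\mathrm{ev}_i(\theta;R_i(\bar v),R_i(u))$ is true. The guard gives $u\sim v_k$ for some $k$. So $R_0(u)$ and $R_0(v_k)$ share a name, and hence so do $R_i(u)$ and $R_i(v_k)$, which contain them.

By Lemma 4, some permutation of the names fixes the records $R_i(\bar v)$ and turns $R_i(u)$ into an entry $T$ of some $R_{i+1}(v_j)$. By invariance, $\mathrm{ev}_i(\theta;R_i(\bar v),T)$ is true. ∎

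**Proof of Theorem (a).** The nodes compute $R_0,\dots,R_q$ in $O(\log n)$ rounds. Each node $v$ then outputs $\mathrm{ev}_q(\varphi;R_q(v))$, which needs no communication. The output is correct by Lemma 5. ∎

## 6. Arbitrary formulas

The guard was used once, to ensure that the record of the witness contains a name of $Z$. One additional selection per level, over the whole network, handles all other witnesses.

**Proof of Theorem (b).** Let $\varphi(x)$ be any formula, of rank $q$. The nodes first agree, in $O(D)$ rounds, on an upper bound on $D$ that is $O(D)$. This is standard, and a procedure is recalled below. They can then flood the whole network in $O(D)$ rounds.

Add two steps to the construction of $R_{i+1}$.

> 4. Compute $W^*=\mathrm{Select}\bigl(\{R_i(u):u\in V(G)\},\,\emptyset,\,qc\bigr)$ by flooding the whole network. Append the records in $W^*$ to every list $R_{i+1}(v)$.
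> 5. Throughout every $R_{i+1}(v)$, replace the $j$-th smallest name occurring in $W^*$ by a new symbol $\star_{i,j}$, for each $j$.

Step 4 takes $O(D)$ rounds. Step 5 needs no communication, since all nodes know $W^*$. It adds $O(1)$ symbols to the alphabet.

The resulting assignment is compact. Its records have constant length, the names occurring in $W^*$ have disappeared, and every other name has the cluster described in the proof of Lemma 4.

We claim that Lemma 5 now holds for all formulas, guarded or not. Level $0$ is unchanged, so assume the claim at level $i$. After Step 4, the second conclusion of Lemma 4 holds for *every* node $u$. Indeed, if $R_i(u)$ contains no name of $Z$, then Lemma 3 with $P_0=\emptyset$ gives a $Z$-equivalent record in $W^*$, and this record is an entry of $R_{i+1}(v_1)$.

The induction step of Lemma 5 therefore applies without a guard, so $\mathrm{ev}_{i+1}$ is correct on the records produced by Step 4. Step 5 applies the same injective replacement to all records. By invariance, $\mathrm{ev}_{i+1}$ remains correct afterwards. This proves the claim.

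Each of the $q+1$ levels takes $O(D+\log n)$ rounds, and each node $v$ outputs $\mathrm{ev}_q(\varphi;R_q(v))$. ∎

**Estimating the diameter.** For $t=1,2,4,\dots$, run the following stage of $3t+1$ rounds.

1. In $t$ rounds, every node $u$ learns the smallest identifier $\mu(u)$ within distance $t$.
2. In one round, neighbours compare their values of $\mu$. A node that sees a difference raises an alarm, and alarms are forwarded for $t$ rounds.
3. A node $\rho$ with $\mu(\rho)=\rho$ that has neither raised nor heard an alarm sends "stop", which is forwarded for $t$ rounds.

If $\rho$ sends "stop", then $\mu(u)=\rho$ for all $u$ within distance $t+1$ of $\rho$. This is impossible at distance exactly $t+1$, so every node is within distance $t$ of $\rho$. Thus all nodes stop in the same stage and know that $D\le2t$. Once $t\ge D$, the node with the smallest identifier sends "stop". So the last stage has $t\le2D$, and the total time is $O(D)$.
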